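\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1} }

\begin{document}

\title[Ramsey thresholds in randomly perturbed graphs]{Ramsey thresholds for general graphs\\ in the randomly perturbed model}
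\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2006, Krivelevich, Sudakov and Tetali asked how many random edges must be added to a dense graph so that every red/blue colouring contains a red $H_1$ or a blue $H_2$. Earlier answers concern cliques, cycles and some related families. We give an explicit formula for the threshold for every pair in which the graph of smaller $1$-density has vertex arboricity at least three. This includes all pairs of graphs of chromatic number at least five, and hence almost all pairs. More generally, for arbitrary graphs, any number of colours and any initial density, we determine the threshold whenever it exceeds the vertex-Ramsey threshold by a polynomial factor. The proofs combine the coloured reduced graphs of Ramsey-Tur\'an theory with hypergraph containers and matroid partitioning.
\end{abstract}

\maketitle

\section{Introduction and results}
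A graph is \emph{$(H_1,\ldots,H_r)$-Ramsey} if every colouring of its edges with colours $1,\ldots,r$ contains, for some $c$, a copy of $H_c$ in colour $c$. By Ramsey's theorem, large complete graphs have this property, and so do much sparser random graphs. To say how much sparser, we need some densities. For a graph $F$ and a real number $\beta\ge 1$, let
\begin{gather*}
m_1(F):=\max_{F'\subseteq F,\ v(F')\ge 2}\frac{e(F')}{v(F')-1},\qquad
m_2(F):=\max\Big\{1,\max_{F'\subseteq F,\ v(F')\ge 3}\frac{e(F')-1}{v(F')-2}\Big\},\\
m_2(F,\beta):=\max_{F'\subseteq F,\ e(F')\ge 1}\frac{e(F')}{v(F')-2+1/\beta}.
\end{gather*}
With this convention, $m_2(F)=1$ exactly when $F$ is a forest. For graphs $F_1,\ldots,F_r$ with $r\ge 2$, put
\begin{equation}\label{eq-mu}
\mu(F_1,\ldots,F_r):=\min_{c}\ m_2\Big(F_c,\ \max_{c'\neq c}m_2(F_{c'})\Big)
\end{equation}
if each $F_c$ has an edge, and $\mu(F_1,\ldots,F_r):=0$ otherwise. If $F_1$ and $F_2$ have the largest and second largest $2$-density, then \eqref{eq-mu} is the usual asymmetric $2$-density $m_2(F_1,m_2(F_2))$. When these two graphs contain cycles, $n^{-1/\mu(F_1,\ldots,F_r)}$ is the threshold for $G(n,p)$ to be $(F_1,\ldots,F_r)$-Ramsey. R\"odl and Ruci\'nski~\cite{RR} proved this in the symmetric case. The general statement was conjectured by Kohayakawa and Kreuter~\cite{KK}. Its upper bound is due to Mousset, Nenadov and Samotij~\cite{MNS}, and its lower bound was completed by Christoph, Martinsson, Steiner and Wigderson~\cite{CMSW}, following~\cite{BHH,KSW}.

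One may expect fewer random edges to be needed if they are added to a graph that is already dense. This model was introduced by Bohman, Frieze and Martin~\cite{BFM}, and its Ramsey properties were first studied by Krivelevich, Sudakov and Tetali~\cite{KST}. We use the notation of Das and Treglown~\cite{DT}. The \emph{density} of an $n$-vertex graph $G$ is $e(G)/\binom n2$, and \emph{whp} means with probability tending to $1$.

\begin{definition*}
Let $0<d<1$. A function $\hat p=\hat p(n)$ is the \emph{perturbed Ramsey threshold}, written $p(n;H_1,\ldots,H_r,d)=\hat p$, if the following hold.
\begin{itemize}
\item If $p/\hat p\to\infty$, then for every sequence of $n$-vertex graphs $G$ of density at least $d$, whp $G\cup G(n,p)$ is $(H_1,\ldots,H_r)$-Ramsey.
\item If $p/\hat p\to 0$, then for some such sequence, whp $G\cup G(n,p)$ is not $(H_1,\ldots,H_r)$-Ramsey.
\end{itemize}
\end{definition*}

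Throughout the paper, each $H_c$ has at least one edge, and $k\ge 2$ is the integer with
$$1-\frac{1}{k-1}<d\le 1-\frac1k .$$

\subsection{The problem of Krivelevich, Sudakov and Tetali}
It was shown in~\cite{KST} that $p(n;K_t,K_3,d)=n^{-2/(t-1)}$ for small $d$, and the authors asked for the threshold for other pairs of graphs. Das and Treglown~\cite{DT} answered this for $(K_t,K_s)$ with $t\ge s\ge 2k+1$, in some cases up to a factor $n^{o(1)}$. They also treated two cycles, and a clique versus an odd cycle. Powierski~\cite{Pow} independently studied $(K_t,K_t)$, and Heath and McGinnis~\cite{HM} added further pairs that satisfy several technical conditions. For colourings of \emph{vertices}, general graphs have been treated by Das, Morris and Treglown~\cite{DMT} and by Calbet, Falgas-Ravry and Hyde~\cite{CFH}. For colourings of edges, as far as we know, no formula was available for a general pair.

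Our first result gives such a formula. For graphs $H$ and $H'$, let
$$\mu_k(H,H'):=\min_{V(H')=V_1\cup\ldots\cup V_k}\ \max_{1\le i\le k}\ \mu(H,H'[V_i]),$$
where the minimum is over all partitions into $k$ possibly empty sets. The \emph{vertex arboricity} $a(H)$ is the least number of induced forests into which $V(H)$ can be partitioned.

\begin{theorem}\label{thm-two}
Let $H_1,H_2$ be graphs with $m_1(H_1)\ge m_1(H_2)$, and let
$$m:=\max\{\mu_k(H_1,H_2),\ \mu_k(H_2,H_1)\}.$$
If $a(H_2)>k$, or more generally if $m>m_1(H_1)$, then $p(n;H_1,H_2,d)=n^{-1/m}$.
\end{theorem}

There is no balancedness or connectivity assumption. In the original setting of~\cite{KST} we have $k=2$, and the only requirement is that $H_2$ is not covered by two induced forests. For each fixed $k$, the condition $a(H_2)>k$ holds for every graph of chromatic number at least $2k+1$, and thus for almost all graphs. For $H_2=K_s$ it reads $s\ge 2k+1$, and for two cliques $m$ is the exponent found in~\cite{DT}. The condition cannot simply be dropped, see Section~\ref{sec-remarks}. In the symmetric case the formula becomes particularly short.

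\begin{corollary}\label{cor-sym}
Let $H$ be a graph with $a(H)>k$, and let $\beta$ be the minimum of $\max_i m_2(H[V_i])$ over all partitions $V(H)=V_1\cup\ldots\cup V_k$. Then $p(n;H,H,d)=n^{-1/m_2(H,\beta)}$.
\end{corollary}

For example, if $H=K_{2,2,2,2}$ and $d\le 1/2$, then $\beta=3/2$ and the threshold is $n^{-5/18}$. For $G(n,p)$ alone it is $n^{-6/23}$.

\subsection{Any number of colours}
With three or more colours, it can pay to use several colours on the dense graph. The answer is then given by a finite optimisation problem. Given a colouring $\chi:E(K_k)\to[r]$, call a partition $V(H_c)=V_1\cup\ldots\cup V_k$ \emph{admissible} if $\chi(ij)=c$ whenever $i\ne j$ and $H_c$ has an edge between $V_i$ and $V_j$.

\begin{definition}\label{def-template}
A \emph{$k$-template} for $(H_1,\ldots,H_r)$ consists of a colouring $\chi:E(K_k)\to[r]$ and, for all $i\in[k]$ and $c\in[r]$, a family $\cF_{i,c}$ of subgraphs of $H_c$ with $H_c\in\cF_{i,c}$, subject to the following condition. For every $c$ and every admissible partition $V(H_c)=V_1\cup\ldots\cup V_k$, there is an $i$ with $H_c[V_i]\in\cF_{i,c}$.

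The \emph{value} of the template is the minimum of $\mu(F_1,\ldots,F_r)$ over all $i\in[k]$ and all $(F_1,\ldots,F_r)\in\cF_{i,1}\times\ldots\times\cF_{i,r}$. We write $m^*$ for the largest value of a $k$-template.
\end{definition}

One should think of $\cF_{i,c}$ as the graphs that are forbidden in colour $c$ inside the $i$-th class of a complete $k$-partite graph. Taking all subgraphs of $H_c$ gives a template of value $0$, so $m^*$ is well defined.

\begin{theorem}\label{thm-many}
Let $r\ge2$ and let $H_1,\ldots,H_r$ be graphs, where $m_1(H_1)\ge m_1(H_c)$ for all $c$.
\begin{enumerate}
\item[(i)] If $m^*>m_1(H_1)$, then $p(n;H_1,\ldots,H_r,d)=n^{-1/m^*}$. This applies whenever $a(H_c)>k$ for some $c\ge 2$.
\item[(ii)] If $m^*\le m_1(H_1)$, then $p(n;H_1,\ldots,H_r,d)\le n^{-1/m_1(H_1)+o(1)}$.
\end{enumerate}
\end{theorem}

Recall that $n^{-1/m_1(H_1)}$ is the threshold for every vertex set of linear size in $G(n,p)$ to span a copy of $H_1$. So Theorem~\ref{thm-many} determines every perturbed Ramsey threshold that lies polynomially above this point.

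\subsection{From Ramsey-Tur\'an theory to random edges}
The idea behind our upper bound comes from the work of Kim, Kim and Liu~\cite{KKL} on Ramsey-Tur\'an numbers, which builds on~\cite{BLS,EHSSSz}. They colour the \emph{vertices} of the reduced graph as well as its edges. The colour of a vertex records which coloured structure is unavoidable in all large subsets of the corresponding cluster, and the forbidden cliques then restrict the possible colour patterns. In their theorem on $K_8$, they build a clique cluster by cluster, using dependent random choice~\cite{FS} to keep the common neighbourhoods large.

Here the random edges take over the role of the small independence number. We label each class by the list of \emph{all} coloured graphs that can be placed in it while keeping a positive proportion of the remaining choices. These labels form a template, and a robust Ramsey theorem shows that its value is large. The proof of this robust theorem follows the container arguments in~\cite{GNPSST,MNS,NS}. A version for one fixed family of excluded vertex sets, under a balancedness assumption, appears in~\cite{DT}. We need to exclude sets that depend on the colouring.

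The lower bound requires the $0$-statement of the Kohayakawa-Kreuter conjecture for finite \emph{families} of graphs, in the formulation of Kuperwasser, Samotij and Wigderson~\cite{KSW}. We give a complete proof of the form we use. It follows the plan of~\cite{BHH,KSW}, and the idea of splitting off a forest or a pseudoforest is taken from~\cite{CMSW,KSW}.

\medskip
\noindent\textbf{Organisation of the paper.} Section~\ref{sec-prelim} collects the tools. The lower bounds are proved in Section~\ref{sec-lower} and the upper bound in Section~\ref{sec-upper}. We deduce Theorems~\ref{thm-two} and~\ref{thm-many} in Section~\ref{sec-proofs}, and discuss the remaining cases in Section~\ref{sec-remarks}.

\section{Preliminaries}\label{sec-prelim}
We write $[n]:=\{1,\ldots,n\}$, and $T_k(n)$ for the balanced complete $k$-partite graph, whose density is at least $1-1/k$. Let $\varrho(F)$ be the maximum of $e(F')/v(F')$ over non-empty subgraphs $F'\subseteq F$. For a set $E$ of edges, $v(E)$ is the number of vertices it covers. Edgeless graphs count as forests. We abbreviate $(F_1,\ldots,F_r)$ to $\bF$.

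\begin{fact}\label{fact-dens}
Let $F,F_1,\ldots,F_r$ be graphs, each with at least one edge.
\begin{enumerate}
\item[(a)] The function $\beta\mapsto m_2(F,\beta)$ is continuous and strictly increasing. Moreover, $m_2(F,1)=m_1(F)$ and $\beta\le m_2(F,\beta)\le\max\{\beta,m_2(F)\}$. In particular, $\mu(\bF)\le\max_c m_2(F_c)$.
\item[(b)] If $F_c$ is a forest for all $c\neq j$, then $\mu(\bF)\le m_1(F_j)$.
\item[(c)] If $F_1$ and some other $F_c$ contain cycles, then $\mu(\bF)>m_1(F_1)$.
\item[(d)] $m_2(F)\le \varrho(F)+1$.
\end{enumerate}
\end{fact}
\begin{proof}
For the bounds in (a), a single edge contributes $\beta$. With $\gamma:=\max\{\beta,m_2(F)\}$, a subgraph with $v$ vertices and $e\ge1$ edges has $e\le\gamma(v-2)+1\le\gamma(v-2+1/\beta)$. The rest of (a), and (b), follow from the definitions. In (c), the term of \eqref{eq-mu} with $c=1$ exceeds $m_2(F_1,1)$. Each other term is at least $m_2(F_1)=m_2(F_1,m_2(F_1))>m_2(F_1,1)$. For (d), if $v\ge 3$ and $x=e/v$, then $x\le (v-1)/2$, and so $\frac{e-1}{v-2}=x+\frac{2x-1}{v-2}\le x+1$.
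\end{proof}

By the supersaturation theorem of Erd\H os and Simonovits~\cite{ES}, every $n$-vertex graph of density at least $d$ contains $\Omega(n^k)$ copies of $K_k$. We also use Harris's inequality, and Janson's inequality in the following form.

\begin{theorem}[{\cite[Theorem 2.14]{JLR}}]\label{thm-janson}
Let $X$ count the members of a set system that lie in a random subset whose elements are chosen independently. Let $\Delta$ be the expected number of ordered pairs of distinct intersecting members that both lie in it. Then $\pr[X\le \ex X/2]\le\exp\big(-(\ex X)^2/(8\ex X+8\Delta)\big)$.
\end{theorem}

Next is the container theorem of Balogh, Morris and Samotij (see also~\cite{ST}). Hypergraphs may have multiple edges, and $\Delta_\ell(\cH)$ is the largest number of edges containing a given set of $\ell$ vertices.

\begin{theorem}[{\cite[Theorem 2.2]{BMS}}]\label{thm-cont}
For all $u\in\mathbb{N}$ and $A,\eta>0$ there is $K>0$ such that the following holds. Let $\cH$ be a non-empty $u$-uniform hypergraph on $N$ vertices and let $0<q<1$. Suppose that $\Delta_\ell(\cH)\le Aq^{\ell-1}e(\cH)/N$ for all $\ell\in[u]$. Then to each vertex set $T$ one can assign a set $f(T)$ spanning fewer than $\eta e(\cH)$ edges, so that every independent set $I$ has a subset $T$ with $|T|\le KqN$ and $I\subseteq T\cup f(T)$.
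\end{theorem}

For integers $M\ge1$ and $0\le\ell\le 2M-1$, a set of edges is \emph{$(M,\ell)$-sparse} if each of its non-empty subsets $E$ satisfies $|E|\le Mv(E)-\ell$. The $(1,1)$-sparse sets are the forests. The following facts are classical, see~\cite{Edm,Frank}.

\begin{theorem}\label{thm-matroid}\leavevmode
\begin{enumerate}
\item[(a)] The $(M,\ell)$-sparse sets are the independent sets of a matroid. The rank of $E$ is the minimum of $|E_0|+\sum_{i=1}^j(Mv(E_i)-\ell)$ over all partitions $E=E_0\cup E_1\cup\ldots\cup E_j$ with $E_1,\ldots,E_j$ non-empty.
\item[(b)] Given two matroids on the same ground set with rank functions $\rk_1$ and $\rk_2$, the ground set is the union of an independent set of each if and only if $|E|\le\rk_1(E)+\rk_2(E)$ for every subset $E$.
\item[(c)] {\rm (Nash-Williams)} Every $(2,2)$-sparse graph is the union of two forests.
\end{enumerate}
\end{theorem}

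Finally, we need a result of Nadara and Smulewicz.

\begin{theorem}[\cite{NaSm}]\label{thm-NaSm}
Every graph $H$ that contains a cycle has an induced forest $S$ with $\varrho(H-V(S))\le\varrho(H)-1$.
\end{theorem}

\section{Lower bound constructions}\label{sec-lower}
Both constructions rest on the following lemma.

\begin{lemma}\label{lem-families}
Let $m>1$ and let $\cF_1,\ldots,\cF_r$ be finite non-empty families of graphs, at least two of which contain no forest. Suppose that $\mu(\bF)\ge m$ for all $\bF\in\cF_1\times\ldots\times\cF_r$. If $np^m\to0$, then whp $G(n,p)$ has an $r$-colouring in which, for every $c$, no member of $\cF_c$ appears in colour $c$.
\end{lemma}

\subsection{Lower bound for Theorem~\ref{thm-many}}\label{sec-lower-many}
Suppose that $m^*>m_1(H_1)$ and $np^{m^*}\to 0$, and take a template of value $m^*$. Let $G=T_k(n)$, with classes $X_1,\ldots,X_k$. By Fact~\ref{fact-dens}(b), for each $i$ at least two of $\cF_{i,1},\ldots,\cF_{i,r}$ contain no forest. So by Lemma~\ref{lem-families}, whp the random edges inside each $X_i$ can be coloured with no member of $\cF_{i,c}$ in colour $c$. Give colour $\chi(ij)$ to all edges between $X_i$ and $X_j$. A copy of $H_c$ in colour $c$ would induce an admissible partition. One of its pieces would be a member of some $\cF_{i,c}$ lying in $X_i$, which is impossible. Hence whp $G\cup G(n,p)$ is not $(H_1,\ldots,H_r)$-Ramsey.

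\subsection{Lower bound for Theorem~\ref{thm-two}}\label{sec-lower-two}
Suppose that $m=\mu_k(H_1,H_2)$ exceeds both $m_1(H_1)$ and $m_1(H_2)$, and that $np^m\to0$. The case $m=\mu_k(H_2,H_1)$ is the same with the colours exchanged. Let $\cF$ consist of the subgraphs $F\subseteq H_2$ with $\mu(H_1,F)\ge m$. Every partition of $V(H_2)$ into $k$ sets has a piece in $\cF$. By Fact~\ref{fact-dens}(b), neither $H_1$ nor any member of $\cF$ is a forest. By Lemma~\ref{lem-families}, whp we can colour $G(n,p)$ with no $H_1$ in colour $1$ and no member of $\cF$ in colour $2$. Now give colour $2$ to every edge of $T_k(n)$, recolouring it if necessary. This creates no $H_1$ in colour $1$, and a copy of $H_2$ in colour $2$ would contain a member of $\cF$ inside one class. So whp $T_k(n)\cup G(n,p)$ is not $(H_1,H_2)$-Ramsey.

\subsection{Proof of Lemma~\ref{lem-families}}
We will break $G(n,p)$ into blocks of density below $m$ and colour each block with the next lemma.

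\begin{lemma}\label{lem-split}
Let $1<\beta\le m$ and let $G$ be a graph with $\varrho(G)<m$. Then $E(G)$ has a red/blue colouring in which the blue graph has $2$-density less than $\beta$, and every red subgraph with $v\ge3$ vertices has fewer than $m(v-2+1/\beta)$ edges.
\end{lemma}

We postpone its proof to Section~\ref{sec-split}.

\begin{proof}[Proof of Lemma~\ref{lem-families}]
Choose $B_c\in\cF_c$ of smallest $2$-density, and renumber so that $m_2(B_1)\ge m_2(B_2)\ge\ldots\ge m_2(B_r)$. Then $\beta:=\min\{m_2(B_2),m\}>1$. We use only colour $1$ (red) and colour $2$ (blue). For a graph $Y$ put
$$\sigma(Y):=m\,v(Y)-e(Y),\qquad\text{and let}\qquad\lambda:=m(2-1/\beta).$$
Note that $\sigma(Y\cup Y')=\sigma(Y)+\sigma(Y')-\sigma(Y\cap Y')$.

Each member of $\cF_2$ has a subgraph $B$ with $v(B)\ge3$ and $e(B)-1\ge\beta(v(B)-2)$. Each $F\in\cF_1$ has a subgraph $R$ with $v(R)\ge3$ and $\sigma(R)\le\lambda$. Indeed, if $\beta=m$, this holds because $m_2(F)\ge m$. If $\beta<m$, it holds because $m_2(F,\beta)\ge\mu(F,B_2,\ldots,B_r)\ge m$, while a single edge contributes only $\beta$ to $m_2(F,\beta)$. Choose all these subgraphs minimal, and call the resulting families $\cB$ and $\cR$. Their members have no isolated vertices. It suffices to avoid a red member of $\cR$ and a blue member of $\cB$. By minimality, every proper subgraph $B'$ of some $B\in\cB$ with $e(B')\ge1$ satisfies
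\begin{equation}\label{eq-Bmin}
e(B')-1\le\beta(v(B')-2),\quad\text{with strict inequality if } v(B')\ge3.
\end{equation}

Let $\eps:=n^{1/m}p$, so $\eps\to0$. The expected number of copies of a graph $Y$ in $G(n,p)$ is at most
\begin{equation}\label{eq-first}
n^{\sigma(Y)/m}\eps^{e(Y)}.
\end{equation}

We now define edge-disjoint subgraphs of $G(n,p)$ called \emph{cells}. If $\beta=m$, the cells are the single edges. In this case the two conditions defining $\cB$ and $\cR$ coincide, and we replace $\cB$ by $\cB\cup\cR$. If $\beta<m$, consider the equivalence relation on the copies of members of $\cR$ generated by sharing an edge. A cell is the union of the copies in one class. In both cases,
\begin{equation}\label{eq-cell}
\sigma(C)\le\lambda\quad\text{and}\quad\sigma(C)\le\sigma(C')\quad\text{for every cell $C$ and all $C'\subseteq C$ with $e(C')\ge1$},
\end{equation}
and whp all cells have bounded size. This is clear if $\beta=m$. If $\beta<m$, then $\lambda<2m-1$, so every proper subgraph $R'$ of some $R\in\cR$ with $e(R')\ge 1$ has $\sigma(R')>\lambda\ge\sigma(R)$. Thus, if a copy of $R$ shares an edge with a graph but is not contained in it, then adding the copy decreases $\sigma$ by at least a positive constant. This gives \eqref{eq-cell}. It also shows that a large cell contains a non-empty subgraph of bounded size with $\sigma\le0$, and by \eqref{eq-first} whp there is none.

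Call a copy of a member of $\cB$ \emph{covered} if all its edges lie in cells. Join two cells if some covered copy has an edge in each. A \emph{block} is the union of the cells in a connected component of this auxiliary graph.

\begin{claim}\label{cl-step}
Let $Y$ be a union of cells, and let $B\not\subseteq Y$ be a covered copy sharing an edge with $Y$. Obtain $Y^+$ from $Y$ by adding all cells that contain an edge of $B$. Then $\sigma(Y^+)\le\sigma(Y)$. If equality holds, then $B\cap Y$ is a single edge, and the new cells meet $V(Y)$ only in the ends of this edge.
\end{claim}
\begin{proof}
Let $C_1,\ldots,C_j$ be the new cells. Let $B_0:=B\cap Y$, let $B_i$ be the graph formed by the edges of $B$ in $C_i$, and let $x_i$ be the number of vertices of $C_i$ in $V(Y)\setminus V(B)$. First add the missing vertices of $B$ to $Y$, which increases $\sigma$ by $m(v(B)-v(B_0))$. Then add the cells one at a time. By \eqref{eq-cell} and \eqref{eq-Bmin}, adding $C_i$ changes $\sigma$ by at most
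$$\lambda-m\,v(B_i)-mx_i\le-\frac m\beta\, e(B_i)-mx_i.$$
Hence
$$\sigma(Y^+)-\sigma(Y)\le m\big(v(B)-v(B_0)\big)-\frac m\beta\big(e(B)-e(B_0)\big)-m\sum_{i}x_i.$$
By \eqref{eq-Bmin}, we have $e(B)-e(B_0)\ge\beta(v(B)-v(B_0))$, with strict inequality if $v(B_0)\ge3$. The claim follows.
\end{proof}

\begin{claim}\label{cl-block}
Whp every block $K$ satisfies $\varrho(K)<m$.
\end{claim}
\begin{proof}
Let $Y\subseteq K$ have at least one edge. By \eqref{eq-cell}, adding to $Y$ the cells with which it shares an edge does not increase $\sigma$. Discarding isolated vertices does not increase it either. From there we reach $K$ by steps as in Claim~\ref{cl-step}. So $\sigma(K)\le\sigma(Y)$, and it suffices to show that whp $\sigma(K)>0$ for every block $K$.

Assume that all cells have bounded size. Explore $K$ starting from one cell, listing the edges in order of appearance. In each step, take the first listed edge that lies in a covered copy not contained in the current graph, and apply Claim~\ref{cl-step} to such a copy. Stop once $K$ is reached, or $\sigma\le0$, or $\lceil\log n\rceil$ steps have been made.

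A step adds a bounded number of vertices and edges. So a step that decreases $\sigma$ does so by at least a positive constant, and there are $O(1)$ such steps. We count the possible isomorphism types of the graph after $j$ steps. The positions of the chosen edges form a non-decreasing sequence of $j$ integers of size $O(j)$, which gives $2^{O(j)}$ options. The part added in a step has $O(1)$ possible shapes. If the step preserves $\sigma$, this part is attached only at the chosen edge. The remaining $O(1)$ steps can be placed and attached in $(j+1)^{O(1)}$ ways. Hence there are at most $A^{j+1}$ types for some constant $A$, and each has at least $j+1$ edges.

By \eqref{eq-first}, the probability that some exploration reaches $\sigma\le0$ is at most $\sum_{j\ge0}(A\eps)^{j+1}=o(1)$. As $\sigma\le\lambda\le 2m$ throughout, the probability that some exploration makes $\lceil\log n\rceil$ steps is at most $n^2(A\eps)^{\log n}=o(1)$. So whp every exploration ends at its block with $\sigma>0$.
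\end{proof}

The blocks are edge-disjoint. Colour each of them by Lemma~\ref{lem-split}, and colour the edges outside all cells red. Every copy of a member of $\cR$ lies in one block, so it is not red. A blue copy of a member of $\cB$ would be covered, so it would also lie in one block, which is impossible.
\end{proof}

\subsection{Proof of Lemma~\ref{lem-split}}\label{sec-split}
We distinguish two cases according to the size of $m$.

\case{1:} $m\le2$. Then $e(G[X])\le2|X|-1$ for every non-empty vertex set $X$. Call $X$ \emph{tight} if equality holds. A tight set has at least $5$ vertices, so tight sets exist only if $m>9/5$. If two tight sets meet, then their intersection is tight, by supermodularity of $e(G[\cdot])$. Hence the minimal tight sets are pairwise disjoint. Delete one edge from each of them. The rest is $(2,2)$-sparse, so it splits into a blue forest and a red forest. Both forests induce spanning trees on every minimal tight set.

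Let $X$ be a minimal tight set, with deleted edge $xy$ and spanning trees $T_1,T_2$. We claim that $G[X]$ splits into a spanning tree and a connected spanning graph whose only cycle has length at least $4$. Suppose not. Then $x$ and $y$ are joined by a path $xay$ in $T_1$ and by a path $xby$ in $T_2$. We may exchange $xy$ with $xa$ or with $ya$ in $T_1$, which makes that edge the spare one. So $a$ has distance $2$ from both $x$ and $y$ in $T_2$. In a tree, three vertices at pairwise distance $2$ have a common neighbour, and therefore $ab\in T_2$. By symmetry $ab\in T_1$, a contradiction.

Recolour each minimal tight set according to such a splitting, with the tree blue. The blue graph is still a forest. The red cycles are vertex-disjoint and have length at least $4$, and they occur only if $m>9/5$. A red subgraph with $v\ge 3$ vertices and $e$ edges thus has $e-1\le v-2$ if $m\le 9/5$, and $e-1\le v-2+\lfloor v/4\rfloor\le\frac32(v-2)$ in general. In either case $e<m(v-2)+1\le m(v-2+1/\beta)$.

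\case{2:} $m>2$. Write $m=M+\theta$ with an integer $M\ge2$ and $0<\theta\le1$. Let $b:=0$ if $\beta>2$, and $b:=1$ otherwise. Then every $(1,b)$-sparse graph has $2$-density less than $\beta$. Define $\ell\in\{0,\ldots,2M-1\}$ as follows.
\begin{itemize}
\item If $b=0$, let $\ell:=\min\{2M-1,\lfloor2M(1-\theta)\rfloor+1\}$.
\item If $b=1$ and $M\ge3$, let $\ell:=\lfloor2M(1-\theta)\rfloor$.
\item If $b=1$ and $M=2$, let $\ell$ be $3,2,1,0$ for $\theta$ in $(0,\frac25]$, $(\frac25,\frac47]$, $(\frac47,\frac67]$, $(\frac67,1]$, respectively.
\end{itemize}
The next two claims finish the proof.

\begin{claim}
An $(M,\ell)$-sparse graph with $v\ge3$ vertices and $e$ edges has $e<m(v-2+1/\beta)$.
\end{claim}
\begin{proof}
We have $e\le\min\{\binom v2,Mv-\ell\}$. If $v\le2M-1$ or $\ell=2M-1$, then $e\le M(v-2)+1$, which suffices. So assume that $v\ge2M$ and $\ell<2M-1$.

Suppose that $b=0$. We show that $e<m(v-2)+1$. This holds if $v<2m-1$, since $e\le\binom v2$. Otherwise $v\ge 2M+1$ or $\theta\le1/2$, and so $2m-1-\theta v\le2M(1-\theta)<\ell$. This rearranges to $Mv-\ell<m(v-2)+1$.

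Suppose that $b=1$. It suffices to show that $e<m(v-3/2)$, which holds if $\ell>3m/2-\theta v$. If $M\ge3$, then $\ell>2M(1-\theta)-1$, so it is enough that $M-2\ge3\theta-2\theta(v-2M)$. This can fail only if $v=2M$ and $\theta>1/3$, and then $\binom{2M}2\le(M+\frac13)(2M-\frac32)<m(v-\frac32)$. If $M=2$, then $\ell\le2$ and $\theta>2/5$. For $v=4$ we have $e\le6<5m/2$. For $v\ge5$ we have $\theta(v-3/2)\ge7\theta/2>3-\ell$, which is the required inequality.
\end{proof}

\begin{claim}
$G$ is the union of a $(1,b)$-sparse graph and an $(M,\ell)$-sparse graph.
\end{claim}
\begin{proof}
Let $\rk_1$ and $\rk_2$ be the rank functions of the two matroids. If the claim fails, then by Theorem~\ref{thm-matroid}(b) there is a minimal edge set $E$ with $|E|>\rk_1(E)+\rk_2(E)$. Put $v:=v(E)$. Both ranks are additive over components, so $E$ is connected. By minimality, deleting an edge of $E$ lowers neither rank. In particular, $E$ contains a cycle and $\rk_1(E)=v-b$.

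Take a partition $E_0\cup\ldots\cup E_j$ attaining $\rk_2(E)$ in Theorem~\ref{thm-matroid}(a), with $E_0$ maximal. Deleting an edge of $E_0$ would lower $\rk_2$, so $E_0=\emptyset$. By maximality, $|E_i|>Mv(E_i)-\ell\ge M(v(E_i)-2)+1$ for $i\ge1$, which forces $v(E_i)\ge2M$. Thus $S:=\sum_iv(E_i)$ satisfies $S\ge2Mj$. As $E$ is connected, we also have $S\ge v+j-1$. From $mv>|E|\ge v-b+MS-j\ell+1$ we obtain
\begin{equation}\label{eq-edmonds}
j\ell>1-b+(1-\theta)S+(m-1)(S-v)\ge1-b+(1-\theta)S+(m-1)(j-1).
\end{equation}
The right-hand side is at least $j(1-b+2M(1-\theta))$. This contradicts the choice of $\ell$ if $b=0$ or $M\ge3$.

Now let $b=1$ and $M=2$. By \eqref{eq-edmonds}, $\ell\ne0$. If $j\ge2$, then $S\ge4j$ and $j-1\ge j/2$ give $\ell>(9-7\theta)/2$, which is false in each of the three remaining ranges of $\theta$. If $j=1$, then $\binom v2\ge|E|\ge3v-\ell$. So $v\ge6$, and $v\ge7$ if $\ell=1$. In each range this yields $(1-\theta)v\ge\ell$, contradicting \eqref{eq-edmonds}.
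\end{proof}

Colouring the $(1,b)$-sparse graph blue and the remaining edges red proves Lemma~\ref{lem-split}. \qed

\section{Upper bound for $p(n;H_1,\ldots,H_r,d)$}\label{sec-upper}
All our upper bounds follow from one statement.

\begin{lemma}\label{lem-upper}
Suppose that $m\ge m^*$, that $m>m_1(H_c)$ for all $c$, and that $np^m\to\infty$. If $G$ is an $n$-vertex graph of density at least $d$, then whp $G\cup G(n,p)$ is $(H_1,\ldots,H_r)$-Ramsey.
\end{lemma}

Its proof uses the following robust Ramsey theorem. It matters that the distribution of $Y$ may depend on the random graph and on the colouring.

\begin{lemma}\label{lem-robust}
Let $\beta>1$, and let $F_1,\ldots,F_r$ be graphs, each with an edge, such that $m_2(F_1,\beta)\le m$ and $m_2(F_c)\le\beta$ for all $c\ge2$. For every $\delta>0$ there is $\gamma>0$ such that, if $np^m\to\infty$, then whp $G(n,p)$ has the following property. For every $r$-colouring of its edges and every probability distribution on the sets $Y\subseteq[n]$ with $|Y|\ge\delta n$, there are a colour $c$ and a copy of $F_c$ in colour $c$ whose vertex set lies in $Y$ with probability at least $\gamma$.
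\end{lemma}

\subsection{Labelling the classes}
We begin by deducing Lemma~\ref{lem-upper} from Lemma~\ref{lem-robust}.

\begin{proof}[Proof of Lemma~\ref{lem-upper}]
Call $\bF$ \emph{sparse} if each $F_c$ is a subgraph of $H_c$ with at least one edge and $\mu(\bF)\le m$. After a permutation of the colours, Lemma~\ref{lem-robust} applies to every sparse tuple. Indeed, let $c$ attain the minimum in \eqref{eq-mu} and take $\beta=\max_{c'\ne c}m_2(F_{c'})$. If this equals $1$, then $m_2(F_c,1)=m_1(F_c)<m$, and we may increase $\beta$ slightly. We will apply the lemma to the finitely many sparse tuples and to $k$ values of $\delta$ that do not depend on $n$. Assume that $G(n,p)$ has all the resulting properties.

Suppose that $G\cup G(n,p)$ has a colouring with no $H_c$ in colour $c$, for any $c$. For $W\subseteq[n]$, let $\cF_c(W)$ be the family of subgraphs of $H_c$ that have no copy in colour $c$ inside $W$. Note that $H_c\in\cF_c(W)$. Call a non-empty set $W$ \emph{saturated} if $\mu(\bF)>m$ for all $\bF\in\cF_1(W)\times\ldots\times\cF_r(W)$.

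By supersaturation and the pigeonhole principle, there are a constant $\delta_0>0$, a colouring $\chi:E(K_k)\to[r]$ and a set $\Omega_0\subseteq[n]^k$ of size at least $\delta_0n^k$ with the following property. For all $(x_1,\ldots,x_k)\in\Omega_0$ and all $i\ne j$, the pair $x_ix_j$ is an edge of $G$ of colour $\chi(ij)$.

\begin{claim}\label{cl-label}
There are constants $\delta_1,\ldots,\delta_k>0$ such that, for each $i\in[k]$, we can find a saturated set $W_i$ and a set $\Omega_i\subseteq[n]^{k-i}$ with $|\Omega_i|\ge\delta_in^{k-i}$ and $W_i\times\Omega_i\subseteq\Omega_{i-1}$.
\end{claim}
\begin{proof}
Suppose that $\Omega_{i-1}$ has been found, and put $\delta:=\delta_{i-1}/2$. For $y\in[n]^{k-i}$, let $Y(y):=\{x:(x,y)\in\Omega_{i-1}\}$. At least $\delta n^{k-i}$ choices of $y$ satisfy $|Y(y)|\ge\delta n$. Let $h:=\max_cv(H_c)$. By averaging, some $h$-set $W$ lies in $Y(y)$ for at least a $\delta^h/2$ fraction of these $y$. Let $\Omega$ be the set of all such $y$. As $|W|\ge h$, every member of every $\cF_c(W)$ has an edge.

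If $W$ is not saturated, there is a sparse tuple $\bF\in\cF_1(W)\times\ldots\times\cF_r(W)$. Apply Lemma~\ref{lem-robust} to $\bF$ and the random set $Y(y)$, where $y\in\Omega$ is uniform. For some $c$, we obtain a copy of $F_c$ in colour $c$ that lies in $Y(y)$ for at least $\gamma|\Omega|$ choices of $y\in\Omega$. Add its vertices to $W$, and keep only these $y$ in $\Omega$. This removes $F_c$ from $\cF_c(W)$, and no family grows. So after a bounded number of rounds $W$ is saturated, and $\Omega$ has shrunk by at most a constant factor. Set $W_i:=W$ and $\Omega_i:=\Omega$.
\end{proof}

Here $[n]^0$ is a single point, so $W_1\times\ldots\times W_k\subseteq\Omega_0$. Therefore the sets $W_i$ are disjoint, and every pair between $W_i$ and $W_j$ is an edge of colour $\chi(ij)$. Put $\cF_{i,c}:=\cF_c(W_i)$. Suppose that some admissible partition of some $H_c$ has $H_c[V_i]\notin\cF_{i,c}$ for all $i$. Then each piece $H_c[V_i]$ has a copy in colour $c$ inside $W_i$, and these copies together give $H_c$ in colour $c$, which is impossible. So $\chi$ and the families $\cF_{i,c}$ form a template. As every $W_i$ is saturated, its value exceeds $m\ge m^*$, a contradiction.
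\end{proof}

\subsection{Proof of Lemma~\ref{lem-robust}}
Fix $R\ge\max_cv(F_c)$ such that $K_R$ is $(F_1,\ldots,F_r)$-Ramsey, and let $\gamma:=\delta^R/8$ and $L:=\lceil\log^2n\rceil$. A \emph{sample} is a sequence $\bY=(Y_1,\ldots,Y_L)$ of subsets of $[n]$, each of size at least $\delta n$. A vertex set is \emph{$\bY$-popular} if it lies in at least $2\gamma L$ of the sets $Y_j$. An embedding of a graph into $K_n$ is $\bY$-popular if its vertex set is.

\begin{claim}\label{cl-popular}
Whp, for every sample $\bY$ and every $r$-colouring of $G(n,p)$, there are a colour $c$ and a $\bY$-popular embedding of $F_c$ in colour $c$.
\end{claim}

The claim implies the lemma. Given a distribution, choose $Y_1,\ldots,Y_L$ independently from it. By Hoeffding's inequality, a set $S$ with $\pr[S\subseteq Y]<\gamma$ is popular with probability at most $\exp(-2\gamma^2L)$. As $n^{R+1}\exp(-2\gamma^2L)=o(1)$, there is a sample for which every popular set $S$ with $|S|\le R$ has $\pr[S\subseteq Y]\ge\gamma$. Apply the claim to this sample.

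\begin{proof}[Proof of Claim~\ref{cl-popular}]
Fix a sample $\bY$. Each $Y_j$ contains at least a $4\gamma$ fraction of all $R$-sets, so at least a $2\gamma$ fraction of the $R$-sets are popular. Subsets of popular sets are popular. By the choice of $R$ and double counting, there is a constant $\eta>0$, independent of $\bY$, such that the following holds.
\begin{itemize}
\item[$(\ast)$] Each $F_c$ has at least $\eta n^{v(F_c)}$ popular embeddings into $K_n$. Moreover, whenever $K_n=D_1\cup\ldots\cup D_r$, some $D_c$ contains at least $\eta n^{v(F_c)}$ popular embeddings of $F_c$.
\end{itemize}

Let $q:=n^{-1/\beta}$. For $c\ge2$, let $\cH_c$ be the hypergraph on $E(K_n)$ with one edge for each popular embedding of $F_c$. As $m_2(F_c)\le\beta$, any $\ell$ edges of $F_c$ cover at least $2+(\ell-1)/\beta$ vertices. Hence $\Delta_\ell(\cH_c)=O(q^{\ell-1}n^{v(F_c)-2})$. Apply Theorem~\ref{thm-cont} with $\eta/2$, and write $C_c(T):=T\cup f(T)$. We get a constant $K$, independent of $\bY$, with two properties. Every graph $I$ with no popular embedding of $F_c$ satisfies $T\subseteq I\subseteq C_c(T)$ for some $T$ with $|T|\le Kqn^2$. And for all $T$ of this size, $C_c(T)$ contains at most $\eta n^{v(F_c)}/2+o(n^{v(F_c)})<\eta n^{v(F_c)}$ popular embeddings of $F_c$.

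A \emph{fingerprint} is a tuple $\bT=(T_2,\ldots,T_r)$ of disjoint edge sets, each of size at most $Kqn^2$. Write $|\bT|:=\sum_c|T_c|$, $v:=v(F_1)$ and $u:=e(F_1)$. By $(\ast)$, the graph
$$D(\bY,\bT):=K_n-\bigcup_{c\ge2}C_c(T_c)$$
contains at least $\eta n^v$ popular embeddings of $F_1$.

Let $J:=Cqn^2$, where $C$ is a sufficiently large constant. As $m_2(F_1,\beta)\le m$, every $F'\subseteq F_1$ with at least one edge satisfies
\begin{equation}\label{eq-many}
n^{v(F')}p^{e(F')}\ge n^{2-1/\beta}(np^m)^{1/m}=\omega(J).
\end{equation}
Mark each embedding of $F_1$ into $K_n$ independently with probability $J/(n^vp^u)$, which is $o(1)$ by \eqref{eq-many}. Call an embedding \emph{live} if it is marked and all its edges lie in $G(n,p)$. The expected number of ordered pairs of distinct live embeddings that share an edge is
$$O\bigg(\sum_{F'\subseteq F_1,\ e(F')\ge1}\frac{J^2}{n^{v(F')}p^{e(F')}}\bigg)=o(J).$$
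Call a live embedding \emph{isolated} if it shares no edge with another live embedding. By Markov's inequality, whp
\begin{equation}\label{eq-isolated}
\text{fewer than $\eta J/2$ live embeddings are not isolated.}
\end{equation}

Let $X(\bY,\bT)$ count the live popular embeddings in $D(\bY,\bT)$. Its mean is at least $\eta J$. We apply Theorem~\ref{thm-janson} to the random set consisting of the edges and the marks. For large $n$ this gives
$$\pr[X(\bY,\bT)\le\eta J/2]\le\exp(-\eta J/9).$$
Let $\cA(\bT)$ be the event that the edges of $T_2\cup\ldots\cup T_r$ can be assigned pairwise edge-disjoint live embeddings containing them, one for each edge. An edge lies in at most $2un^{v-2}$ embeddings, so $\pr[\cA(\bT)]\le(2uJ/n^2)^{|\bT|}$. The event $\cA(\bT)$ is increasing and the event $X(\bY,\bT)\le\eta J/2$ is decreasing, so Harris's inequality applies to them. There are at most $2^{nL}$ samples, and at most $(3rn^2/j)^j$ fingerprints with $|\bT|=j$. Hence the probability that both events hold for some $\bY$ and $\bT$ is at most
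$$2^{nL}\exp(-\eta J/9)\bigg(1+\sum_{1\le j\le rKJ/C}\Big(\frac{6ruJ}{j}\Big)^j\bigg).$$
If $C$ is large enough, the last factor is at most $\exp(\eta J/20)$. Since $\beta>1$, we have $nL=o(J)$. So this probability is $o(1)$.

Assume that \eqref{eq-isolated} holds and that the two events never hold together. Suppose that, for some sample $\bY$ and some colouring, no popular embedding of any $F_c$ has colour $c$. From each isolated live popular embedding of $F_1$, choose one edge whose colour is not $1$. For $c\ge2$, let $I_c$ be the set of chosen edges of colour $c$. It contains no popular embedding of $F_c$, so $T_c\subseteq I_c\subseteq C_c(T_c)$ for some $T_c$ of size at most $Kqn^2$. These sets form a fingerprint $\bT$ for which $\cA(\bT)$ holds. No chosen edge lies in $D(\bY,\bT)$, so none of the embeddings counted by $X(\bY,\bT)$ is isolated. By \eqref{eq-isolated}, $X(\bY,\bT)<\eta J/2$, a contradiction. As the conclusion does not involve the marks, the claim follows.
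\end{proof}

\section{Proofs of Theorems~\ref{thm-two} and~\ref{thm-many}}\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{thm-many}]
If $m^*>m_1(H_1)$, then Section~\ref{sec-lower-many} and Lemma~\ref{lem-upper} with $m=m^*$ give the threshold. If $m^*\le m_1(H_1)$, then Lemma~\ref{lem-upper} applies to every $m>m_1(H_1)$, which proves (ii).

It remains to show that $m^*>m_1(H_1)$ if, say, $a(H_2)>k$. Choose a connected $F\subseteq H_1$ with $m_1(F)=m_1(H_1)$. As $m_1(F)\ge m_1(H_2)>1$, the graph $F$ contains a cycle. Let $\chi$ be constantly $2$. For every $i$, let $\cF_{i,1}$ consist of the subgraphs of $H_1$ containing $F$, and let $\cF_{i,2}$ consist of the subgraphs of $H_2$ containing a cycle. For $c\ge3$, let $\cF_{i,c}$ consist of the subgraphs of $H_c$ with an edge. For $c\ne2$, an admissible partition of $H_c$ splits no component. Every partition of $H_2$ into $k$ sets has a piece with a cycle. So this is a template, and by Fact~\ref{fact-dens}(c) its value exceeds $m_1(H_1)$.
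\end{proof}

For two colours, we show that a template of large value must have constant $\chi$.

\begin{proof}[Proof of Theorem~\ref{thm-two}]
If $a(H_2)>k$, then $H_1$ contains a cycle, and so does some piece of every partition of $H_2$ into $k$ sets. By Fact~\ref{fact-dens}(c), $\mu_k(H_1,H_2)>m_1(H_1)$. So we may assume that $m>m_1(H_1)$. The lower bound was proved in Section~\ref{sec-lower-two}. By Lemma~\ref{lem-upper}, it suffices to show that $m^*\le m$.

Suppose that some template has value greater than $m$. Recall that $H_c\in\cF_{i,c}$ for all $i$ and $c$. So by Fact~\ref{fact-dens}(b), no family of the template contains a forest.

If $\chi$ is constantly $2$, then every partition of $V(H_2)$ is admissible. Take one attaining $\mu_k(H_1,H_2)$. One of its pieces $F$ lies in some $\cF_{i,2}$, so the value is at most $\mu(H_1,F)\le\mu_k(H_1,H_2)\le m$, a contradiction. In the same way, $\chi$ is not constantly $1$.

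Hence there are $i,j_1,j_2\in[k]$ with $\chi(ij_1)=1$ and $\chi(ij_2)=2$. For $c\in[2]$, let $S_c$ be an induced forest of $H_c$ given by Theorem~\ref{thm-NaSm}, and let $F_c:=H_c-V(S_c)$. The partition with $V_{j_c}=V(S_c)$ and $V_i=V(F_c)$ is admissible. All its pieces other than $F_c$ are forests, so $F_c\in\cF_{i,c}$. By Fact~\ref{fact-dens}(d),
$$m_2(F_c)\le\varrho(F_c)+1\le\varrho(H_c)\le m_1(H_1).$$
By Fact~\ref{fact-dens}(a), the value of the template is then at most $\mu(F_1,F_2)\le m_1(H_1)<m$, a contradiction.
\end{proof}

Corollary~\ref{cor-sym} follows because $\mu(H,F)=m_2(H,m_2(F))$ for every $F\subseteq H$ with an edge, and $m_2(H,\cdot)$ is increasing.

\section{Concluding remarks}\label{sec-remarks}

\subsection{Graphs of small arboricity}
We have not answered the question of Krivelevich, Sudakov and Tetali for every pair. If $m\le m_1(H_1)$ in Theorem~\ref{thm-two}, which requires $a(H_2)\le k$, then our arguments give only the upper bound $n^{-1/m_1(H_1)+o(1)}$. The formula can fail in this range. For $(K_t,K_3)$ and $k=2$ it gives $n^{-2/t}$, while the threshold is $n^{-2/(t-1)}$ by~\cite{KST}. On the other hand, it gives the correct threshold $n^{-1/2}$ for $(K_4,K_4)$, see~\cite{DT,Pow}.

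\subsection{Star forests}
The triangle splits into two very small forests. We do not know whether larger forests can also cause the formula to fail.

\begin{question}
Let $m_1(H_1)\ge m_1(H_2)$, and suppose that $V(H_2)$ cannot be partitioned into $k$ sets that induce star forests. Does the conclusion of Theorem~\ref{thm-two} hold?
\end{question}

A natural first step is an analogue of Lemma~\ref{lem-split} for $\beta=1$: if $m>1$ and $\varrho(G)<m$, can one always delete the edges of a star forest from $G$ so that the remaining graph has $1$-density less than $m$?

\begin{thebibliography}{99}

\bibitem{BLS} J.~Balogh, H.~Liu and M.~Sharifzadeh, On two problems in Ramsey-Tur\'an theory, \emph{SIAM J. Discrete Math.} 31 (2017), 1848--1866.

\bibitem{BMS} J.~Balogh, R.~Morris and W.~Samotij, Independent sets in hypergraphs, \emph{J. Amer. Math. Soc.} 28 (2015), 669--709.

\bibitem{BFM} T.~Bohman, A.~Frieze and R.~Martin, How many random edges make a dense graph Hamiltonian?, \emph{Random Structures Algorithms} 22 (2003), 33--42.

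\bibitem{BHH} C.~Bowtell, R.~Hancock and J.~Hyde, Proof of the Kohayakawa-Kreuter conjecture for the majority of cases, arXiv:2307.16760.

\bibitem{CFH} A.~Calbet, V.~Falgas-Ravry and J.~Hyde, The threshold for the asymmetric vertex-Ramsey property in randomly perturbed graphs, arXiv:2606.30548.

\bibitem{CMSW} M.~Christoph, A.~Martinsson, R.~Steiner and Y.~Wigderson, Resolution of the Kohayakawa-Kreuter conjecture, \emph{Proc. Lond. Math. Soc.} 130 (2025).

\bibitem{DMT} S.~Das, P.~Morris and A.~Treglown, Vertex Ramsey properties of randomly perturbed graphs, \emph{Random Structures Algorithms} 57 (2020), 983--1006.

\bibitem{DT} S.~Das and A.~Treglown, Ramsey properties of randomly perturbed graphs: cliques and cycles, \emph{Combin. Probab. Comput.} 29 (2020), 830--867.

\bibitem{Edm} J.~Edmonds, Minimum partition of a matroid into independent subsets, \emph{J. Res. Nat. Bur. Standards} 69B (1965), 67--72.

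\bibitem{EHSSSz} P.~Erd\H os, A.~Hajnal, M.~Simonovits, V.~T.~S\'os and E.~Szemer\'edi, Tur\'an-Ramsey theorems and simple asymptotically extremal structures, \emph{Combinatorica} 13 (1993), 31--56.

\bibitem{ES} P.~Erd\H os and M.~Simonovits, Supersaturated graphs and hypergraphs, \emph{Combinatorica} 3 (1983), 181--192.

\bibitem{FS} J.~Fox and B.~Sudakov, Dependent random choice, \emph{Random Structures Algorithms} 38 (2011), 68--99.

\bibitem{Frank} A.~Frank, \emph{Connections in Combinatorial Optimization}, Oxford University Press, 2011.

\bibitem{GNPSST} L.~Gugelmann, R.~Nenadov, Y.~Person, N.~\v{S}kori\'c, A.~Steger and H.~Thomas, Symmetric and asymmetric Ramsey properties in random hypergraphs, \emph{Forum Math. Sigma} 5 (2017), e28.

\bibitem{HM} E.~Heath and D.~McGinnis, Asymmetric Ramsey properties of randomly perturbed graphs, arXiv:2311.00857.

\bibitem{JLR} S.~Janson, T.~\L uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

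\bibitem{KKL} J.~Kim, Y.~Kim and H.~Liu, Two conjectures in Ramsey-Tur\'an theory, \emph{SIAM J. Discrete Math.} 33 (2019), 564--586.

\bibitem{KK} Y.~Kohayakawa and B.~Kreuter, Threshold functions for asymmetric Ramsey properties involving cycles, \emph{Random Structures Algorithms} 11 (1997), 245--276.

\bibitem{KST} M.~Krivelevich, B.~Sudakov and P.~Tetali, On smoothed analysis in dense graphs and formulas, \emph{Random Structures Algorithms} 29 (2006), 180--193.

\bibitem{KSW} E.~Kuperwasser, W.~Samotij and Y.~Wigderson, On the Kohayakawa-Kreuter conjecture, arXiv:2307.16611.

\bibitem{MNS} F.~Mousset, R.~Nenadov and W.~Samotij, Towards the Kohayakawa-Kreuter conjecture on asymmetric Ramsey properties, \emph{Combin. Probab. Comput.} 29 (2020), 943--955.

\bibitem{NaSm} W.~Nadara and M.~Smulewicz, Decreasing the maximum average degree by deleting an independent set or a $d$-degenerate subgraph, \emph{Electron. J. Combin.} 29 (2022).

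\bibitem{NS} R.~Nenadov and A.~Steger, A short proof of the random Ramsey theorem, \emph{Combin. Probab. Comput.} 25 (2016), 130--144.

\bibitem{Pow} E.~Powierski, Ramsey properties of randomly perturbed dense graphs, arXiv:1902.02197.

\bibitem{RR} V.~R\"odl and A.~Ruci\'nski, Threshold functions for Ramsey properties, \emph{J. Amer. Math. Soc.} 8 (1995), 917--942.

\bibitem{ST} D.~Saxton and A.~Thomason, Hypergraph containers, \emph{Invent. Math.} 201 (2015), 925--992.

\end{thebibliography}

\end{document}
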